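\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[High eigenfunctions with few critical points]
{Isoparametric foliations and high eigenfunctions with few critical points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C40, 57R70, 58J50.}
\keywords{eigenfunction of Laplacian, isoparametric hypersurface,
spherical harmonic, critical point.}

\begin{document}

\begin{abstract}
Tang and Yan found three eigenfunctions on the minimal isoparametric
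hypersurface of OT-FKM type whose numbers of critical points are not
monotone in the eigenvalue, contrary to what a question of Yau suggests.
Gu and Yau recently proved that on a closed orientable surface this number
does tend to infinity, unless the surface is a torus with a Killing field.

We show that every hypersurface of OT-FKM type with $m\geq2$ carries Morse
eigenfunctions with arbitrarily large eigenvalues and exactly $16$ critical
points. On one focal submanifold the number is $8$. On the round sphere
$S^n$, $n\geq3$, it is $6$ in each odd degree $d\geq5$. For $n\geq4$ we
prove that the least number of critical points of a spherical harmonic of
any positive even degree is exactly $2n+2$. In each dimension $n\geq3$ we
also give an example without Killing fields.
\end{abstract}

\maketitle

\section{Introduction}

An eigenfunction of the Laplacian oscillates faster as its eigenvalue grows,
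and one expects its critical points to multiply. Yau
\cite[Problem 76]{Yau} asked whether their number increases with the
eigenvalue. Jakobson and Nadirashvili \cite{JN} found a metric on $T^2$ for
which it stays bounded along a sequence of eigenfunctions whose eigenvalues
tend to infinity. We call such a sequence, on a fixed closed Riemannian
manifold, a \emph{JN sequence}.

Tang and Yan \cite{TY} showed that the number can actually drop. On the
minimal isoparametric hypersurface $M^n\subset S^{n+1}(1)$ of OT-FKM type
they gave eigenfunctions $\varphi_1,\varphi_2,\varphi_3$, with eigenvalues
$n,2n,3n$, which have $8$, infinitely many, and $8$ critical points.
Metrics whose eigenfunctions have unexpectedly many critical points were
constructed by Enciso and Peralta-Salas \cite{EP} and by Buhovsky, Logunov
and Sodin \cite{BLS}. Very recently, Gu and Yau \cite{GY} proved that a
closed connected orientable surface with a JN sequence has a nonzero Killing
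field and is a torus. In particular, no metric on $S^2$ has a JN sequence.

The examples in \cite{TY} concern three low eigenvalues and say nothing
about growth. Here we extend $\varphi_1$ and $\varphi_3$ to two infinite
families, and find JN sequences in both. We also show that each of the two
conclusions of Gu and Yau fails in every dimension above two. Our first
result is the following; the integer $m$ is defined below.

\begin{thm}\label{thm1}
Let $M^n\subset S^{n+1}(1)$ be an isoparametric hypersurface of OT-FKM type
with $m\geq2$, minimal or not. It has two sequences of eigenvalues
$\lambda_j^-<\lambda_j^+$ $(j\geq0)$, tending to infinity, such that for
every odd $j\geq3$ each of $\lambda_j^\pm$ has an eigenfunction which is a
Morse function with exactly $16$ critical points. If $M^n$ is minimal, then
\begin{equation}\label{lambda}
\lambda_j^\pm=2n+\frac nm\Big(2j(j+m)\pm
\sqrt{m^2+4j(j+m)\big(1-\tfrac{2m}n\big)}\Big).
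\end{equation}
\end{thm}

\begin{rem}
In (\ref{lambda}) we have $\lambda_0^-=n$ and $\lambda_0^+=3n$. The
hypersurfaces with $m=1$ are homogeneous. So, by the classification completed
in \cite{Chi}, the theorem covers every inhomogeneous isoparametric
hypersurface in a sphere.
\end{rem}

Our convention is $\Delta u=-\lambda u$. Let $P_0,\dots,P_m$ be symmetric
matrices on $\R^{2l}$ with
$P_\alpha P_\beta+P_\beta P_\alpha=2\delta_{\alpha\beta}I$, where $l>m+1$.
For $p\in\R^{m+1}$ and $x\in\R^{2l}$ put
\[
P(p)=\sum_\alpha p_\alpha P_\alpha,\qquad
\pi(x)=\big(\la P_\alpha x,x\ra\big)_{\alpha=0}^m,\qquad
\Theta(x)=|x|^4-|\pi(x)|^2\geq0 .
\]
By Ferus, Karcher and M\"unzner \cite{FKM}, the sets
\[
M_s=\{x\in S^{2l-1}(1)\ |\ |\pi(x)|=s\},\qquad 0<s<1,
\]
are isoparametric hypersurfaces of dimension $n=2l-2$. These are the
hypersurfaces \emph{of OT-FKM type}. The minimal one has $s^2=2m/n$. The
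values $s=0$ and $s=1$ give the focal submanifolds $M_+$ and $M_-$.

For $s>0$, the map $p=\pi/s$ fibres $M_s$ over $S^m$. A homogeneous
polynomial map $H:\R^{m+1}\to\R^{2l}$ is called \emph{monogenic} if
$\sum_\alpha P_\alpha\partial_\alpha H=0$ (cf. \cite{DSS}). The
eigenfunctions in Theorem \ref{thm1} have the form
\begin{equation}\label{u}
u(x)=\big\la x,\,(1+\beta P(p))H(p)\big\ra,\qquad p=\pi(x)/s,
\end{equation}
where $H$ is monogenic of degree $j$ and $\beta$ is one of two constants.

\begin{rem}
A spherical harmonic on $S^m$ pulls back under $p$ to an eigenfunction
whose critical set is a union of fibres (see Section \ref{s2}). In degree
one this is Solomon's eigenfunction \cite{Sol}, the $\varphi_2$ above.
Alternating these with the functions of Theorem \ref{thm1}, we get an
infinite sequence with increasing eigenvalues and with
$16,\infty,16,\infty,\dots$ critical points.
\end{rem}

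The function (\ref{u}) is linear on each fibre, so its critical points can
be counted on $S^m$. For $A,B\in\R$, $p\in S^m$ and $X\in\R^{2l}$ set
\[
\Lambda_{A,B}(p,X)=\tfrac12\Big((A^2+B^2)|X|^2+2AB\la\pi(X),p\ra
+(A^2-B^2)\sqrt{\Theta(X)}\Big).
\]
The main step towards Theorem \ref{thm1} is the next lemma.

\begin{lem}\label{key}
Let $m\geq2$, let $j\geq3$ be odd, and let $AB\neq0$. There is a monogenic
$H$ of degree $j$ such that $\Theta(H)>0$ on $S^m$, and such that
$\Lambda_{A,B}(p,H(p))$ and $\Lambda_{B,A}(p,H(p))$ are positive Morse
functions on $S^m$ with exactly $4$ critical points each.
\end{lem}

The second theorem of \cite{TY} deals with the eigenvalues $4m$ and $l+m-1$
of $M_-$. Lemma \ref{key} gives a JN sequence there as well.

\begin{thm}\label{thm2}
Let $m\geq2$. For every odd $j\geq3$, the focal submanifold $M_-$ has a
Morse eigenfunction with eigenvalue $4j(j+m)+l+m-1$ and exactly $8$ critical
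points.
\end{thm}

The same idea applies to the simplest isoparametric hypersurface, the round
sphere, where it leads to a sharp count.

\begin{thm}\label{thm3}
On $S^n(1)$ there is a spherical harmonic of degree $d$ which is a Morse
function with exactly
\begin{enumerate}
\item $6$ critical points, if $n\geq3$ and $d\geq5$ is odd;
\item $16$ critical points, if $n=3$ and $d\geq6$ is even;
\item $2n+2$ critical points, if $n\geq4$ and $d\geq2$ is even.
\end{enumerate}
The number in {\rm(3)} is the least possible. Thus for $n\geq4$, every
nonconstant eigenspace of $\R P^n$ contains a Morse function with $n+1$
critical points.
\end{thm}

\begin{rem}
Together with \cite{GY}, this shows that the least number of critical points
of a spherical harmonic of degree $d$ on $S^n$ is bounded in $d$ if and only
if $n\geq3$. The \emph{largest} number for a Morse spherical harmonic was
found by Gichev \cite{Gi} for $n=2$ and by Kozhasov \cite{Ko} in general.
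Like them, we use the classical device of perturbing a degenerate
eigenfunction inside its eigenspace.
\end{rem}

All the manifolds so far have continuous symmetry. Our last result shows
that this is not needed. Its proof combines the separation of variables of
\cite{JN} with a deformation of the fibre.

\begin{thm}\label{thm4}
For every $n\geq3$ there is a smooth metric on $S^1\times S^{n-1}$ which has
no nonzero Killing field and has a JN sequence of Morse functions with
exactly $4$ critical points, the Morse number of the manifold.
\end{thm}

Some cases remain open. We do not know whether the numbers in Theorems
\ref{thm1}, \ref{thm2} and \ref{thm3}(1),(2) are the least possible at high
eigenvalues; the Morse numbers of $M^n$ and $M_-$ are $8$ and $4$. Our
construction does not work for $m=1$, for the reason given in Remark
\ref{m1}. We also leave the following undecided.

\vspace{1mm}
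\noindent\textbf{Question:} Does every closed manifold of dimension at least
three admit a smooth metric with a JN sequence?

\section{Counterexamples on $M^n$}\label{s2}

This section proves Theorem \ref{thm1}. We begin with two lemmas on critical
points. The first is standard.

\begin{lem}\label{std}
{\rm(a)} Let $u$ be a smooth function on a fibre bundle which is Morse on
each fibre. The fibrewise critical points form a submanifold $\mathcal Z$,
which projects to the base by a local diffeomorphism. The functions $u$ and
$u|_{\mathcal Z}$ have the same critical points, and the same nondegenerate
ones.

{\rm(b)} Let $\mathcal C$ be a compact nondegenerate critical manifold of
$f_0$. Let $h_\ep\to h$ in $C^\infty$ as $\ep\to0$, with $h|_{\mathcal C}$
Morse. For small $\ep>0$, the critical points of $f_0+\ep h_\ep$ in a fixed
small neighbourhood of $\mathcal C$ are nondegenerate, and there are as many
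of them as of $h|_{\mathcal C}$.
\end{lem}

Part (a) follows from the implicit function theorem. For (b), apply (a) to
the normal discs of $\mathcal C$. Up to a locally constant term, the reduced
function is $\ep(h|_{\mathcal C}+o(1))$ in $C^2$.

The second lemma removes a zero of high order at the cost of a single
critical point. The subscripts $z$ and $T$ denote complex (Wirtinger)
derivatives.

\begin{lem}\label{one}
Let $j\geq2$, and let $\Psi(z,T)$ be a smooth real function near
$0\in\C^2$ with
\[
\Psi(0,T)=a|T|^2+\mathrm{const},\quad a\neq0,\qquad b:=\Psi_z(0,0)\neq0 .
\]
For every small neighbourhood $U$ of $0$ and all sufficiently small $\ep>0$,
the function $g(z)=\Psi(z,z^j/\ep)$ has exactly one critical point with
$(z,z^j/\ep)\in U$. It is nondegenerate and tends to $0$ with $\ep$.
\end{lem}

\begin{proof}
The point $z=0$ is not critical, since $b\neq0$. Elsewhere
$zg_z=E(z,z^j/\ep)$, where
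\[
E(z,T)=z\Psi_z+jT\Psi_T=bz+ja|T|^2+O(|z|^2+|z||T|).
\]
By the implicit function theorem, near $0$ the set $\{E=0\}$ is a regular
level set and a smooth graph $z=\zeta(T)=c|T|^2+O(|T|^3)$, with $c=-ja/b$.
So we must solve $\zeta(T)^j/T=\ep$ with $T\neq0$.

Write $T=\varrho e^{i\phi}$. Then $\zeta=c\varrho^2(1+\varrho\eta)$ with
$\eta$ smooth in $(\varrho,\phi)$, and the equation becomes
\[
c^j\varrho^{2j-1}e^{-i\phi}(1+\varrho\eta)^j=\ep .
\]
For small $\varrho$, equality of the arguments determines a unique
$\phi=\phi(\varrho)$ modulo $2\pi$, which is smooth in $\varrho$. Along this
curve the modulus of the left side starts from $0$ and has positive
derivative for small $\varrho>0$. Hence there is exactly one solution, it
tends to $0$ with $\ep$, and $\zeta^j/T$ is a local diffeomorphism there. The
last fact says that the surfaces $\{E=0\}$ and $\{z^j=\ep T\}$ meet
transversally. So $zg_z$ has invertible differential at its zero, and the
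critical point is nondegenerate.
\end{proof}

\noindent\textbf{\emph{Proof of Theorem \ref{thm1}.}}\quad
Let $M^n=M_s$. For $p\in S^m$ we abbreviate $P=P(p)$. If $G=(A+BP)X$, the
Clifford relations give
\begin{equation}\label{boost}
\begin{aligned}
|G|^2&=(A^2+B^2)|X|^2+2AB\la\pi(X),p\ra,\\
\pi(G)&=(A^2-B^2)\pi(X)+2\big(AB|X|^2+B^2\la\pi(X),p\ra\big)p,\\
\Theta(G)&=(A^2-B^2)^2\,\Theta(X).
\end{aligned}
\end{equation}
In particular, if $A^2\neq B^2$, then $(|G|^2,\pi(G))$ is an invertible
linear function of $(|X|^2,\pi(X))$.

\vspace{1mm}
\emph{The eigenvalues.} Put $\kappa=4/s^2$. Fix $x\in M^n$, let $p=p(x)$,
and let $v_1,\dots,v_m$ be an orthonormal basis of $p^\perp$. The normal
space of $M^n$ in $\R^{2l}$ has the orthonormal basis $x$,
$\xi=(Px-sx)/\sqrt{1-s^2}$. The orthonormal vectors $P(v_i)x$ are therefore
tangent to $M^n$, and
\begin{equation}\label{gradp}
\nabla\la p,v_i\ra=\tfrac2sP(v_i)x .
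\end{equation}
Since $\Delta x$ is normal and $\la\Delta x,x\ra=-n$, we have
$\Delta x=\gamma Px-(n+\gamma s)x$ for some $\gamma$. By (\ref{boost}),
$\pi(\xi)=-\pi(x)$. As $P_\alpha$ is traceless, its trace over $T_xM^n$
vanishes. Hence
\[
\Delta\pi=2\big(\la P_\alpha x,\Delta x\ra\big)_\alpha
=2\big(\gamma(1-s^2)-ns\big)p .
\]
On the other hand, $|p|=1$ and (\ref{gradp}) give
$\la\Delta p,p\ra=-\kappa m$. We conclude that $\Delta p=-\kappa mp$ and that
\[
\gamma=\Gamma-\frac{2m}s,\qquad\text{where }\
\Gamma:=\frac{(n-2m)s}{1-s^2}>0 .
\]
With (\ref{gradp}) it follows that
$\Delta(h\circ p)=\kappa(\Delta_{S^m}h)\circ p$ for all functions $h$ on
$S^m$. For any smooth $H:S^m\to\R^{2l}$ the product rule now gives
\begin{equation}\label{lap}
\Delta\la x,H(p)\ra=\big\la x,\kappa\Delta_{S^m}H+\tfrac4sDH\big\ra
+\la\Delta x,H\ra,\qquad D:=\sum_iP(v_i)\partial_{v_i}.
\end{equation}

Let $H$ be monogenic of degree $j$. Then $H$ and $P(p)H$ are harmonic
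polynomials of degrees $j$ and $j+1$. On $S^m$ we have $DH=-jPH$, and
therefore $D(PH)=mH-PDH=(j+m)H$. Put $N=2j+m$ and
$\mu=\kappa j(j+m-1)+n+\gamma s$. By (\ref{lap}),
\begin{align*}
-\Delta\la x,H\ra&=\mu\la x,H\ra+\big(\tfrac{2N}s-\Gamma\big)\la x,PH\ra,\\
-\Delta\la x,PH\ra&=-\big(\tfrac{2N}s+\Gamma\big)\la x,H\ra
+(\mu+\kappa N)\la x,PH\ra .
\end{align*}
So the function (\ref{u}) satisfies $\Delta u=-\lambda u$, with
$\lambda=\mu-\beta(\frac{2N}s+\Gamma)$, whenever $\beta$ is a root of
\[
\chi(\beta)=\tfrac{2N}s\big(\beta^2+\tfrac2s\beta+1\big)+\Gamma(\beta^2-1).
\]
The leading coefficient is positive and $\chi(-1)<0<\chi(1)$. Thus there are
two real roots, both different from $\pm1$. They give
\[
\lambda_j^\pm=\mu+\tfrac12\kappa N\pm
\sqrt{\tfrac14\kappa^2N^2(1-s^2)+\Gamma^2}=\kappa j^2+O(j).
\]
When $s^2=2m/n$ we have $\gamma=0$, and this is (\ref{lambda}).

\vspace{1mm}
\emph{The critical points.} Write $s=\sin2t$ with $0<t<\pi/4$. By
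(\ref{boost}), the map
\[
M_+\times S^m\to M^n,\qquad (y,p)\mapsto x=(\cos t+\sin t\,P)y,
\]
is a diffeomorphism, and $p(x)=p$. In these coordinates
\[
u=\la y,(A+BP)H(p)\ra,\qquad A=\cos t+\beta\sin t,\quad
B=\sin t+\beta\cos t .
\]
Here $A^2-B^2=(1-\beta^2)\cos2t\neq0$. The numbers $-\tan t$ and $-\cot t$
are the roots of $\beta^2+\frac2s\beta+1$. Since $\Gamma>0$, they are not
roots of $\chi$. Hence $AB\neq0$.

Consider the height function $\la y,G\ra$ on $M_+$, where $\Theta(G)>0$ and
$\pi(G)\neq0$. The normal space of $M_+$ in $\R^{2l}$ has the orthonormal
basis $y,P_0y,\dots,P_my$. So $y$ is critical, with value $\rho$, exactly
when $G=(\rho+P(\nu))y$ for some $\nu\in\R^{m+1}$. By (\ref{boost}) this
implies
\[
\rho^2+|\nu|^2=|G|^2,\qquad 2\rho\nu=\pi(G).
\]
This system has four solutions, given by
$\rho^2=\frac12(|G|^2\pm\sqrt{\Theta(G)})$. Each has $\rho^2\neq|\nu|^2$, and
$y=(\rho+P(\nu))^{-1}G$ lies in $M_+$ by the sentence after (\ref{boost}).
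The four triples $(y,\rho,\nu)$ depend smoothly on $G$, so $G$ is a regular
value of the normal exponential map. The four critical points are therefore
nondegenerate (cf. \cite[\S6]{Mi}).

Now take $H$ from Lemma \ref{key}, and $G=(A+BP)H(p)$. By (\ref{boost}),
$\Theta(G)>0$, and the two values of $\rho^2$ are $\Lambda_{A,B}(p,H(p))$ and
$\Lambda_{B,A}(p,H(p))$. Their product is $\frac14|\pi(G)|^2$, so
$\pi(G)\neq0$. The fibrewise critical points of $u$ thus form four disjoint
sections over $S^m$, on which $u$ equals $\pm\sqrt{\Lambda_{A,B}}$ and
$\pm\sqrt{\Lambda_{B,A}}$. By Lemmas \ref{std}(a) and \ref{key}, $u$ is a
Morse function with $4\cdot4=16$ critical points. It remains to prove Lemma
\ref{key}.

\vspace{2mm}
\noindent\textbf{\emph{Proof of Lemma \ref{key}.}}\quad
Put $J=P_0P_1$. Then $J^2=-I$, and we identify $\C$ with $\R I+\R J$. Write
$p=(z,p')$, where $z=p_0+p_1J$ and $p'=(p_2,\dots,p_m)$, and let
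$P(p')=\sum_{\alpha\geq2}p_\alpha P_\alpha$. Fix $q\in M_+$ and
$0<\delta<\min(|A/B|,|B/A|)$, so that $\delta<1$. Products of two or three
distinct $P_\alpha$ are skew-symmetric. Hence
\begin{equation}\label{vanish}
\la Wq,q\ra=0\quad\text{if $W$ is a product of one, two or three distinct
$P_\alpha$.}
\end{equation}

We use three monogenic maps of degree $j$. The first two are
\[
H_0=z^jq,\qquad H_1=P_0z^jq-2jp_2z^{j-1}P_2q .
\]
They are monogenic because $P_1J=-P_0$, $P_1P_0J=I$ and $P_2J=JP_2$. The
third is the Cauchy--Kovalevskaya extension
\[
H_2=\sum_{i=0}^j\frac{(-p_0)^i}{i!}
\Big(P_0\sum_{\alpha\geq1}P_\alpha\partial_\alpha\Big)^ih,\qquad
h=\big(|p'|^{j-1}+p_1p_2^{j-2}\big)\big(P(p')+\delta p_2\big)P_0q .
\]
Here $h$ is a polynomial because $j$ is odd, and $H_2=h$ on $\{p_0=0\}$. We
take
\[
H=H_0+\ep K,\qquad K=CH_1+H_2,
\]
with $C$ large and then $\ep>0$ small. The roles of $A$ and $B$ are
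symmetric, so it suffices to study $f_\ep(p)=\Lambda_{A,B}(p,H(p))$.

\vspace{1mm}
(i) \emph{Away from $z=0$.} Fix any $r_1\in(0,1)$. By (\ref{vanish}),
$\pi(H_0)=0$. So on $\{|z|\geq r_1\}$, for small $\ep$, the functions
$\Theta(H)$ and $f_\ep$ are positive and smooth in $(p,\ep)$, and
\[
f_\ep=A^2|z|^{2j}+2\ep\big(A^2\la H_0,K\ra+AB\la PH_0,K\ra\big)+O(\ep^2).
\]
The critical set of the first term in this region is the circle $|z|=1$,
which is nondegenerate. On this circle $H_1=P_0H_0$. The coefficient of
$\ep$ there is thus $2ABCp_0$ plus a function independent of $C$. Fix $C$ so
large that this is a Morse function on the circle with two critical points.
The choice does not depend on $r_1$. By Lemma \ref{std}(b), for small $\ep$
the function $f_\ep$ has exactly two critical points in $\{|z|\geq r_1\}$,
both nondegenerate.

\vspace{1mm}
(ii) \emph{A computation on $z=0$.} Let $z=0$, $T\in\C$ and $c=\delta p_2$.
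Then
\[
Tq+K=X+cY,\qquad X=(T+P(p')P_0)q,\quad Y=P_0q .
\]
From (\ref{vanish}) we obtain
\begin{gather*}
|X|^2=|T|^2+1,\qquad |Y|=1,\qquad \la X,Y\ra=0,\qquad \pi(X)=\pi(Y)=0,\\
\big(\la P_\alpha X,Y\ra\big)_\alpha=(\Re T,-\Im T,p').
\end{gather*}
Hence $|X+cY|^2=|T|^2+1+c^2$ and $\pi(X+cY)=2c(\Re T,-\Im T,p')$. Inserting
this into the definitions and using homogeneity, we find for
$(Z,e)\in\C\times\R$ and $z=0$ that
\begin{equation}\label{model}
\begin{aligned}
\sqrt{\Theta(Zq+eK)}&=|Z|^2+e^2(1-\delta^2p_2^2),\\
\Lambda_{A,B}(p,Zq+eK)&=A^2|Z|^2+e^2(A+B\delta p_2)^2 .
\end{aligned}
\end{equation}

\vspace{1mm}
(iii) \emph{Near $z=0$.} We use the coordinates $z$ and
$\omega=p'/|p'|\in S^{m-2}$. Both expressions in (\ref{model}) are positive
for $(Z,e)\neq0$. By compactness and homogeneity, the same holds for
$\Theta(Zq+eK(p))$ and for
\[
F(z,\omega,Z,e):=\Lambda_{A,B}(p,Zq+eK(p))
\]
when $|z|$ is small. There $F$ is smooth for $(Z,e)\neq0$ and homogeneous of
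degree two in $(Z,e)$, and $f_\ep=F(z,\omega,z^j,\ep)$. Together with (i),
this proves the positivity assertions.

Let $r=|z|$. By (\ref{model}) we have, uniformly in $\ep$,
\[
r\partial_rf_\ep=2jA^2r^{2j}+O\big(r(r^{2j}+\ep^2)\big).
\]
If $r_1$ is small, then at a critical point with $r\leq r_1$ the quantity
$T=z^j/\ep$ therefore satisfies $|T|^2=O(r)$. So we need only consider
$(z,T)$ in a neighbourhood of the origin, which is as small as we wish and is
independent of $\ep$. There
\[
f_\ep=\ep^2F(z,\omega,T,1),\qquad
F(0,\omega,T,1)=A^2|T|^2+(A+B\delta\omega_2)^2 .
\]
As a function of $\omega$, the last expression has exactly two critical
points, the poles $\omega_2=\pm1$, and they are nondegenerate. (For $m=2$
these two points are all of $S^{m-2}$.) Hence $F(z,\cdot,T,1)$ has exactly
two critical points $\omega_\pm(z,T)$. They are nondegenerate, and are the
poles when $z=0$. By Lemma \ref{std}(a), we are reduced to the two functions
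$\Psi_\pm(z,z^j/\ep)$, where
\[
\Psi_\pm(z,T)=F(z,\omega_\pm(z,T),T,1),\qquad
\Psi_\pm(0,T)=A^2|T|^2+(A\pm B\delta)^2 .
\]

To apply Lemma \ref{one} we must check that $(\Psi_\pm)_z(0,0)\neq0$. Move
along the curve $p=(0,p_1,\pm\sqrt{1-p_1^2},0,\dots,0)$. Since $j\geq3$, we
have $H_1=O(p_1^2)$ there. Hence $K=(1\pm p_1)K_\pm+O(p_1^2)$, where $K_\pm$
is the value at $p_1=0$. By (ii), $\pi(K_\pm)$ lies on the $p_2$-axis, so
$\la\pi(K_\pm),p\ra$ is constant to first order. Therefore
\[
\frac{\partial\Psi_\pm}{\partial p_1}(0,0)=\pm2(A\pm B\delta)^2\neq0 .
\]
By Lemma \ref{one}, $f_\ep$ has exactly two critical points in
$\{|z|\leq r_1\}$, both nondegenerate. With (i) this makes four. Lemma
\ref{key} and Theorem \ref{thm1} are proved.\hfill$\Box$

\begin{rem}\label{m1}
For $m=1$ the only monogenic maps of degree $j$ are $z^jq$ with
$q\in\R^{2l}$. Then (\ref{u}) is invariant under
$x\mapsto e^{2\pi J/(2j+1)}x$, which generates a free action of
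$\Z/(2j+1)$. So it has at least $2j+1$ critical points.
\end{rem}

\section{Counterexamples on $M_-$}

\noindent\textbf{\emph{Proof of Theorem \ref{thm2}.}}\quad
We use the following facts from \cite{FKM}, \cite{Sol} and
\cite[Section 3]{TY}. The submanifold $M_-$ is minimal of dimension $l+m-1$.
The fibre of $\pi:M_-\to S^m$ over $p$ is the unit sphere in the
$(+1)$-eigenspace of $P=P(p)$. For $x$ in this fibre and $v\perp p$, the
vector $P(v)x$ is tangent to $M_-$. Finally, $\Delta\pi=-4m\pi$.

Thus (\ref{gradp}) and (\ref{lap}) hold with $s=1$ and
$\Delta x=-(l+m-1)x$. Let $H$ be monogenic of degree $j$ and let
$u=\la x,H(p)\ra$. Since $\la x,DH\ra=-j\la Px,H\ra=-ju$, we get
\[
\Delta u=-\big(4j(j+m)+l+m-1\big)u .
\]

Choose $H$ by Lemma \ref{key} with $A=B=1/\sqrt2$. The projection of $H(p)$
to the $(+1)$-eigenspace of $P$ has squared length
\[
\tfrac14|(1+P)H|^2=\tfrac12\big(|H|^2+\la\pi(H),p\ra\big)
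=\Lambda_{A,B}(p,H(p))>0 .
\]
So on each fibre $u$ has two critical points. They are nondegenerate, with
values $\pm\sqrt{\Lambda_{A,B}}$. By Lemmas \ref{std}(a) and \ref{key}, $u$
is a Morse function with $8$ critical points.\hfill$\Box$

\section{Counterexamples on $S^n$}

Write the points of $S^n(1)$ as $(z,W)\in\C\times\R^{n-1}$, with
$z=x_1+ix_2=re^{i\theta}$. Put
\[
k=d-1,\qquad R(r)=r^k\sqrt{1-r^2},\qquad r_0=\sqrt{k/(k+1)} .
\]
The only critical point of $R$ in $(0,1)$ is $r_0$, a nondegenerate maximum.
We shall perturb the spherical harmonic
\[
u_0=W_1\Re z^k+W_2\Im z^k .
\]

Let $Y(W)$ be a homogeneous harmonic polynomial of degree $b$, and suppose
that $d=a+b+2N$ with integers $a,N\geq0$. We have
\begin{align*}
\Delta_z(z^a|z|^{2i})&=4i(i+a)z^a|z|^{2i-2},\\
\Delta_W(Y|W|^{2e})&=2e(2e+2b+n-3)Y|W|^{2e-2}.
\end{align*}
Hence $z^aY(W)Q_{a,b}(r)$ is a spherical harmonic of degree $d$, where
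\begin{gather*}
Q_{a,b}(r)=\sum_{i=0}^Nc_i\,r^{2i}(1-r^2)^{N-i},\\
c_i=\frac{(-1)^i\,a!}{2^i(i+a)!}\binom Ni\prod_{e=N-i+1}^N(2e+2b+n-3).
\end{gather*}
Note that $Q_{a,b}(0)=1$. For exact counts we also need the following.

\begin{lem}\label{nonzero}
We have $Q_{1,0}(r_0)\neq0$ for odd $d\geq5$, $Q_{1,1}(r_0)\neq0$ for even
$d\geq4$, and $Q_{2,0}(r_0)\neq0$ for even $d\geq6$.
\end{lem}

\noindent\textbf{\emph{Proof of Theorem \ref{thm3}.}}\quad
(i) We prove (1) and (2) together. Let $a=1$ in the first case and $a=2$ in
the second, and set
\[
u=u_0+\ep S(r)\cos a\theta,\qquad S(r)=r^aQ_{a,0}(r).
\]
Where $r=1$ the derivative in $W$ is nonzero. For fixed $z$ with $0<r<1$,
$u$ is a nonconstant affine function on the sphere $|W|^2=1-r^2$. By Lemma
\ref{std}(a), its critical points in this region correspond to those of the
two functions
\[
g_\pm=\pm R(r)+\ep S(r)\cos a\theta
\]
on the punctured disc.

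Since $k>a$, we can choose $r_1<r_0$ such that $S$, $S'$ and $(R'/S')'$ are
positive on $(0,r_1]$; moreover $R'/S'\to0$ as $r\to0$. Let $\ep$ be small.
By Lemmas \ref{std}(b) and \ref{nonzero}, each of $g_\pm$ has $2a$ critical
points with $r_1\leq r<1$, all nondegenerate. For $0<r\leq r_1$ the critical
points are given by
\[
\cos a\theta=\mp1,\qquad R'(r)/S'(r)=\ep .
\]
There are $a$ of them for each sign. At such a point the Hessian in
$(r,\theta)$ is diagonal, with the nonzero entries $\pm S'\,(R'/S')'$ and
$\pm\ep a^2S$. So $u$ has exactly $6a$ critical points with $z\neq0$, all
nondegenerate.

If $a=1$, then $du=\ep\,dx_1\neq0$ on $\{z=0\}$, which proves (1). If $a=2$
and $n=3$, then $u=\ep\Re z^2+O(r^3)$, so $\{z=0\}$ is a nondegenerate
critical circle. Adding a much smaller multiple of $(W_1^2-W_2^2)Q_{0,2}(r)$
replaces it by four nondegenerate critical points. This proves (2).

\vspace{1mm}
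(ii) We turn to (3). An even function descends to $\R P^n$, where it has at
least $n+1$ critical points by the Lusternik--Schnirelmann theorem. This is
the lower bound. For $d=2$ it is attained by a traceless quadratic form with
simple eigenvalues. For $d\geq4$ put $Q=Q_{1,1}$ and
\[
u=\la W,\Phi(z)\ra,\qquad
\Phi=\big(\Re z^k+\ep^3x_1Q,\ \Im z^k,\ \ep x_2Q,\ 0,\dots,0\big).
\]
This uses $n-1\geq3$. With $S_1=(1-r^2)r^2Q^2$ and $S_2=(1-r^2)r^{k+1}Q$,
\[
\psi:=(1-r^2)|\Phi|^2=R^2+\ep^2\Big(S_1(\sin^2\theta+\ep^4\cos^2\theta)
+2\ep S_2\cos\theta\cos k\theta\Big).
\]

Choose $r_1<r_0$ such that $0<S_2'\leq S_1'$ on $(0,r_1]$. Since $k$ is odd,
$\cos\theta\cos k\theta=1$ at the zeros of $\sin\theta$. So
$\sin^2\theta+2\eta\cos\theta\cos k\theta>0$ for all $\theta$ and all small
$\eta>0$. Taking $\eta=\ep S_2'/S_1'$, we see that for small $\ep$ we have
$\partial_r\psi>0$, and hence $\psi>0$, on $0<r\leq r_1$.

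On $r_1\leq r\leq1$ we have $\Phi\neq0$ for small $\ep$. By Lemmas
\ref{std}(b) and \ref{nonzero}, $\psi$ has four critical points there, all
nondegenerate, which correspond to those of $S_1(r_0)\sin^2\theta$. The
fibrewise critical values of $u$ over $0<r<1$ are $\pm\sqrt\psi$, and $u$ has
no critical point with $r=1$. So $u$ has exactly $8$ critical points with
$z\neq0$, all nondegenerate.

Near $z=0$ we have $u=\ep^3x_1W_1+\ep x_2W_3+O(r^3)$. The remaining critical
set is thus the sphere $\{z=0,\ W_1=W_3=0\}$ of dimension $n-4$, and it is
nondegenerate. Let $Y(W)$ be a diagonal traceless quadratic form with
distinct coefficients, and add to $u$ a much smaller multiple of
$Y(W)Q_{0,2}(r)$. By Lemma \ref{std}(b), the sphere is replaced by $2(n-3)$
nondegenerate critical points. The total is $8+2(n-3)=2n+2$. Only Lemma
\ref{nonzero} is left.

\vspace{2mm}
\noindent\textbf{\emph{Proof of Lemma \ref{nonzero}.}}\quad
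We have $(k+1)^NQ_{a,b}(r_0)=1+\sum_{i\geq1}c_ik^i$. It suffices to find a
prime $\ell$ whose valuation $v$ is positive on each $c_ik^i$ with $i\geq1$.
By Legendre's formula, $v(L!)\leq(L-1)/(\ell-1)$, with equality only if $L$
is a power of $\ell$.

For $Q_{1,0}$ we have $k=2N$ with $N\geq2$, and $c_ik^i$ is an integer
multiple of $\binom NiN^i/(i+1)!$. Take $\ell$ dividing $N$. Then
$v((i+1)!)<i$, unless $\ell=2$ and $i+1$ is a power of $2$. In that case
$v((i+1)!)=i$, but $i$ is odd and $N$ is even, so $\binom Ni$ is even.

For $Q_{1,1}$, the number $k\geq3$ is odd. Any $\ell$ dividing $k$ works,
because $v((i+1)!)\leq i/2$.

For $Q_{2,0}$, the number $k\geq5$ is odd. If some $\ell\geq5$ divides $k$,
then $v((i+2)!)\leq(i+1)/4<i$. Otherwise $9$ divides $k$, and for $\ell=3$ we
have $v((i+2)!)\leq(i+1)/2<2i$. Lemma \ref{nonzero} and Theorem \ref{thm3}
are proved.\hfill$\Box$

\section{Counterexamples without Killing fields}

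\noindent\textbf{\emph{Proof of Theorem \ref{thm4}.}}\quad
On $Y=S^{n-1}\subset\R^n$ let $w=x_1+ix_2=re^{i\phi}$, and let $\sigma$ be
the rotation which multiplies $w$ by $e^{2\pi i/3}$ and fixes the other
coordinates.

\vspace{1mm}
\noindent\textbf{Claim:} \emph{There is a $\sigma$-invariant metric $g_Y$
with no nonzero Killing field such that $\Delta w=-(n-1)w$.}
\vspace{1mm}

Assume this for now. Let $f(t)=2+\cos t$, and let $M$ be the quotient of
$(\R\times Y,\,dt^2+f^2g_Y)$ by $(t,y)\mapsto(t+2\pi,\sigma^{-1}y)$. It is
diffeomorphic to $S^1\times S^{n-1}$. Lift a Killing field of $M$ to the
triple cover $S^1\times Y$, and write it as $\tau\partial_t+X$ with $X$
tangent to $Y$. The Killing equations are
\[
\partial_t\tau=0,\qquad \partial_tX=-f^{-2}\nabla^Y\tau,\qquad
\mathcal L_Xg_Y=-2\tau(f'/f)\,g_Y .
\]
Integrating the second over $S^1$ shows that $\tau$ is constant and
$\partial_tX=0$. Since $f'/f$ is not constant, the third gives $\tau=0$. Then
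$X=0$ by the Claim.

Put $\rho=f^{(n-1)/2}$ and $V=\rho''/\rho+(n-1)f^{-2}$. If $v\neq0$ solves
\[
-v''+Vv=\lambda v,\qquad v(t+2\pi)=e^{2\pi i/3}v(t),
\]
then $u=\rho^{-1}\Re(vw)$ is an eigenfunction on $M$ with eigenvalue
$\lambda$. The eigenvalues of this self-adjoint problem tend to infinity, and
each lies within $\max|V|$ of some $(k+\frac13)^2$, $k\in\Z$. So
$\operatorname{dist}(2\sqrt\lambda,\Z)\geq\frac14$ for large $\lambda$, and
$(\partial_t^2+4\lambda)^{-1}$ has norm $O(\lambda^{-1/2})$ on the Sobolev
space $H^2(\R/2\pi\Z)$. The periodic function $E=|v|^2$, normalized to have
mean one, satisfies
\[
(\partial_t^2+4\lambda)E'=4VE'+2V'E .
\]
Hence $\|E'\|_{H^2}=O(\lambda^{-1/2})(1+\|E'\|_{H^2})$, so $E\to1$ in $C^2$.
For large $\lambda$, $|v|/\rho$ is therefore a positive Morse function on
$\R/2\pi\Z$ with two critical points. On each fibre $u$ is a nonzero linear
function, with critical values $\pm|v|/\rho$. By Lemma \ref{std}(a), $u$ is a
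Morse function with $4$ critical points.

\vspace{2mm}
\noindent\textbf{\emph{Proof of the Claim.}}\quad
On $\{0<r<1\}$ we use local coordinates $(r,\phi,y)$, with $y$ on $S^{n-3}$.
We consider metrics which, like the round one, split into an
$(r,\phi)$-block and a $y$-block. A metric $g$ is the same thing as a pair
$\varrho=\sqrt{\det g}>0$, $a=\varrho g^{-1}>0$, subject to
$\det a=\varrho^{n-3}$. The equation $\Delta w=-(n-1)w$ reads
\begin{equation}\label{pair}
\begin{aligned}
\partial_r(r^2a^{r\phi})+\partial_\phi(r^2a^{\phi\phi})&=0,\\
\partial_ra^{rr}+\partial_\phi a^{r\phi}-ra^{\phi\phi}&=-(n-1)r\varrho .
\end{aligned}
\end{equation}

Choose a finite $\sigma$-invariant subset of $\{0<r<1\}$ which spans $\R^n$.
Let $U_i$ be the balls of a small radius $\eta$ about its points. Let $h$ be
a $\sigma$-invariant smooth function, small in $C^2$, compactly supported in
$\bigcup U_i$ and not identically zero on any $U_i$. Starting from the round
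metric, add $r^{-2}\partial_\phi h$ to $a^{r\phi}$ and $-r^{-2}\partial_rh$
to $a^{\phi\phi}$. Change $a^{rr}$ so that the $(r,\phi)$-block keeps its
determinant, and define $\varrho$ by the second equation in (\ref{pair}). If
$n>3$, rescale the $y$-block so that $\det a=\varrho^{n-3}$. The result is a
$\sigma$-invariant metric $g_Y$ satisfying (\ref{pair}). It is $C^0$-close to
the round metric and equals it on $\Omega=Y\setminus\bigcup\overline{U_i}$.

Let $\mathcal K$ be the closure of the set where some sectional curvature of
$g_Y$ differs from $1$. Then $\mathcal K$ meets each $U_i$. Otherwise $g_Y$
and $w$ would be real analytic on $U_i$ in suitable coordinates. The function
$\la\nabla r,\nabla\phi\ra=\partial_\phi h/(r^2\varrho)$, which vanishes near
$\partial U_i$, would then vanish on $U_i$, and so would $h$.

Let $X$ be a Killing field of $g_Y$. On the connected set $\Omega$ it agrees
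with some $X_0\in\mathfrak{so}(n)$. Its flow preserves each
$\mathcal K\cap U_i$, and hence the distance to this set. So the orbit of a
point $o_i$ at distance $5\eta$ from the centre of $U_i$ stays in $\Omega$
and has diameter $O(\eta)$. The centres span $\R^n$ and do not depend on
$\eta$. It follows that $\|e^{tX_0}-I\|=O(\eta)$ uniformly in $t\in\R$. For
small $\eta$ this forces $X_0=0$. A Killing field vanishing on an open set is
zero, so $X=0$. The Claim and Theorem \ref{thm4} are proved.\hfill$\Box$

\end{document}
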